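# On the Conformal Integrals that Govern Many Reggeized Gluons at a Finite Number of Colours

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In the Regge limit of perturbative QCD the leading logarithms sum to the exchange of two reggeized gluons, the BFKL Pomeron [1]. Its intercept exceeds one, so exchanges of more gluons have to be taken into account. They involve vertices, such as the triple Pomeron vertex which led Geronimo and Navelet [2] to their conformal integrals. They also involve the propagation of $N$ gluons, which is described by the BKP equation [3]. Let $1+(\alpha_s/\pi)\lambda_N$ be the highest intercept of a colour singlet of $N$ gluons, so that $\lambda_2=4N_c\ln2$. When $N_c=\infty$ the equation breaks up into integrable spin chains [4], which have been solved numerically for small $N$ [5]. When $N_c$ is finite and $N\ge4$ there is no such reduction. The colour couplings have both signs, and it is not even evident that $\lambda_N$ is finite. The main question is whether $\lambda_N$ equals the value $\frac N2\lambda_2$ of independent Pomerons, or whether the Pomerons bind. An attraction between ladders was found in the double logarithmic approximation [6], and it has been suspected that four gluons already lie slightly above two Pomerons [7]. To our knowledge, at finite $N_c$ neither the value of $\lambda_N$ for any $N\ge4$ nor its law of growth has been established.

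We show that both alternatives occur. For all $N$ and $N_c$,
$$
\lambda_N=\frac{N^2}{4}+O\big(N_c^{2/3}N^{4/3}+N_cN\big)
$$
with an absolute implied constant. The intercept therefore grows like $\alpha_sN^2/4\pi$, whatever the number of colours. On the other hand there is an absolute constant $\epsilon_0>0$ such that, for even $N$,
$$
\lambda_N=\tfrac N2\lambda_2\quad\text{if }N\le\epsilon_0N_c,\qquad\qquad \lambda_N>\tfrac N2\lambda_2\quad\text{if }N>(2+8\ln2)N_c+1 .
$$
Thus binding sets in when $N$ is of the order of $N_c$. We do not compute $\epsilon_0$, and the case $N=4$, $N_c=3$ remains open.

The proofs treat the BKP equation as the equation for the $N$th moment of a linear stochastic flow. This flow is the linearized Langevin form [8] of the JIMWLK equation, whose relation to the BKP equation is explained in [9]. Its fluctuations are measured by a triple conformal integral which is known from the study of surfaces of constant mean curvature [10]. The coefficient $1/4$ then comes from the isoperimetric inequality. Section 2 deals with this integral and Section 3 derives the quadratic law. Section 4 treats small $N/N_c$. It combines Mueller's dipole kernel [11] with the moment method used for weakly disordered polymers and stochastic heat equations [12].

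## 2 A Triple Conformal Integral

Let $\mathfrak g=su(N_c)$, with norm $|X|^2=-2\,{\rm tr}X^2$ and orthonormal basis $e_a$. The eigenvalues of ${\rm ad}X$ are differences of those of $X$, and we have
$$
\sum_a({\rm ad}\,e_a)^2=-N_c,\qquad |[X,Y]|\le|X|\,|Y|. \tag{1}
$$
We take $e_1,e_2,e_3$ to span the $su(2)$ in the upper left corner, where the bracket is the vector product. The letter $C$ without subscripts denotes constants independent of $N$, $N_c$ and all cutoffs.

For $W:\mathbb R^2\to\mathfrak g$ put $\hat W(p)=\int e^{-ip\cdot x}W(x)\,d^2x$ and
$$
\|W\|_\gamma^2=\int|p|^{2\gamma}|\hat W(p)|^2\frac{d^2p}{(2\pi)^2}.
$$
Let $\mathcal H$ be the Hilbert space of functions modulo constants with norm $\|W\|_1$. It is identified with an $L^2$ space by $u=|p|\hat W$. Consider the conformally invariant integral
$$
\mathcal T(U,V,W)=\int\big\langle U,\,[\partial_1V,\partial_2W]-[\partial_2V,\partial_1W]\big\rangle\,d^2x ,
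$$
and the inverse stereographic projection
$$
\mathbf n(x)=\frac{2x_1e_1+2x_2e_2+(|x|^2-1)e_3}{1+|x|^2}.
$$
For $su(2)$ the following estimate is classical [10].

**Lemma 1.** *$\mathcal T$ extends from $C_c^\infty$ to a symmetric form on $\mathcal H$, and*
$$
|\mathcal T(U,V,W)|\le(8\pi)^{-1/2}\|U\|_1\|V\|_1\|W\|_1 .
$$
*Equality holds for $U=V=W=\mathbf n$.*

Proof. Symmetry follows by integration by parts. By a theorem of Banach [13], a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So we may take $U=V=W\in C_c^\infty$.

The image of the sphere $\mathbb R^2\cup\infty$ under $W$ is an integral 2-cycle $S$ in $\mathfrak g$, of mass $M\le\frac12\|W\|_1^2$. Almgren's isoperimetric inequality [14] states that, in any codimension, such a cycle bounds an integral 3-current $R$ of mass at most $M^{3/2}/(6\sqrt\pi)$. By (1) the constant 3-form $\Omega(X,Y,Z)=\langle X,[Y,Z]\rangle$ is at most one on orthonormal triples. Its contraction with the position vector has differential $3\Omega$, so Stokes' theorem gives $\mathcal T(W,W,W)=6\int_R\Omega$. This proves the inequality, and $C_c^\infty$ is dense in $\mathcal H$. Finally $\|\mathbf n\|_1^2=|\mathcal T(\mathbf n,\mathbf n,\mathbf n)|=8\pi$. ∎

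We now introduce the emission vertex. Put $E_x(z)=(x-z)/|x-z|^2$. Let $\xi$ be a square integrable $\mathfrak g$-valued vector field whose Fourier transform is supported in an annulus, and set
$$
Q_\xi W(x)=\frac1{\sqrt\pi}\int E_x(z)\cdot[\xi(z),W(x)-W(z)]\,d^2z . \tag{2}
$$
The Fourier transform of $x/|x|^2$ is $-2\pi ik/k^2$. If $p'=p+k$ and $\theta=\arg p'-\arg p$, the vector $k/k^2-p'/p'^2$ has length $|p|/(|k||p'|)$ and makes the angle $\theta$ with $k$. In terms of $u$ the precise meaning of (2) is therefore
$$
(Q_\xi u)(p')=-2i\sqrt\pi\int\frac{d^2k}{(2\pi)^2|k|}\,\big[\cos\theta\;\xi_\parallel(k)+\sin\theta\;\xi_\perp(k),\,u(p)\big], \tag{3}
$$
where $\xi_\parallel,\xi_\perp$ are the components of $\hat\xi(k)$ along and across $k$.

Write $\xi=\nabla\eta+(\partial_2\varphi,-\partial_1\varphi)$, so that $\|\xi\|_{L^2}^2=\|\eta\|_1^2+\|\varphi\|_1^2$. Convolution with $x/|x|^2$ is the operator $2\pi\nabla\Delta^{-1}$, and hence
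$$
\langle V,Q_\xi W\rangle_1=2\sqrt\pi\Big(\sum_i\int\langle\partial_iV,[\eta,\partial_iW]\rangle\,d^2x-\mathcal T(V,\varphi,W)\Big). \tag{4}
$$
The first term is antisymmetric in $V,W$ and the second is symmetric.

**Lemma 2.** *For $\frac12\le\gamma\le1$,*
$$
\langle W,Q_\xi W\rangle_\gamma^2\le\Big(\tfrac12+C(1-\gamma)^2\Big)\|\xi\|_{L^2}^2\,\|W\|_\gamma^4 .
$$

Proof. Put $\epsilon=1-\gamma$, $v=|p|^\gamma\hat W$ and $\tau=\ln(|p|/|p'|)$. By (3),
$$
\langle W,Q_\xi W\rangle_\gamma=-2i\sqrt\pi\int\frac{d^2p\,d^2k}{(2\pi)^4|k|}\,e^{\epsilon\tau}\big\langle v(-p'),[\cos\theta\,\xi_\parallel+\sin\theta\,\xi_\perp,v(p)]\big\rangle .
$$
The substitution $(p,p')\to(-p',-p)$ fixes $k$ and reverses the signs of $\theta$, of $\tau$ and of the colour factor. We may therefore replace $e^{\epsilon\tau}\cos\theta$ by $\sinh(\epsilon\tau)\cos\theta$, and $e^{\epsilon\tau}\sin\theta$ by $\cosh(\epsilon\tau)\sin\theta$.

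If only $\sin\theta\,\xi_\perp$ is kept, we obtain the integral at $\gamma=1$ for the function with Fourier transform $v/|p|$. By (4) and Lemma 1 it is at most $2^{-1/2}\|\varphi\|_1\|W\|_\gamma^2$. The two remaining factors satisfy
$$
|\sinh\epsilon\tau|\le C\epsilon|\tau|e^{3|\tau|/4},\qquad \cosh\epsilon\tau-1\le C\epsilon^2|\tau|e^{3|\tau|/4}.
$$
We claim that for nonnegative functions $a,b,c$,
$$
\int\frac{|\tau|e^{3|\tau|/4}}{|k|}\,a(k)b(p)c(p')\,d^2p\,d^2k\le C\|a\|_{L^2}\|b\|_{L^2}\|c\|_{L^2}.
$$
Cut each function into dyadic annuli. Only triples whose two largest radii are comparable contribute. Call the smallest radius $\mu$ and the largest $M$. The kernel is at most $C/M$ when $|k|$ is the smallest, since then $|\tau|\le C|k|/M$. It is at most $C(M/\mu)^{7/8}/M$ otherwise. Without the kernel, Young's inequality bounds the integral over the triple by $C\mu$ times the three $L^2$ norms. The factors $(\mu/M)^{1/8}$ are summable in $\mu$, and the Cauchy–Schwarz inequality in $M$ proves the claim.

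Consequently
$$
|\langle W,Q_\xi W\rangle_\gamma|\le\big((2^{-1/2}+C\epsilon^2)\|\varphi\|_1+C\epsilon\|\eta\|_1\big)\|W\|_\gamma^2,
$$
and the lemma follows on squaring. ∎

## 3 The N-gluon kernel and applications

### The operator

With the scalar product of $\mathcal H$, the BFKL kernel is
$$
h\Phi(p_1,p_2)=\int\frac{d^2k}{\pi k^2}\Big[\cos(\theta_1-\theta_2)\,\Phi(p_1',p_2')-1_{|k|<1}\Phi(p_1,p_2)\Big]-\ln(|p_1||p_2|)\,\Phi(p_1,p_2), \tag{5}
$$
where $p_1'=p_1-k$, $p_2'=p_2+k$ and $\theta_i=\arg p_i-\arg p_i'$. Its familiar form is recovered from
$$
2|p_1||p_2||p_1'||p_2'|\cos(\theta_1-\theta_2)=p_1^2p_2'^2+p_2^2p_1'^2-k^2(p_1+p_2)^2 .
$$
It commutes with dilations. Its forward eigenvalue is
$$
\chi(\gamma)=\int\frac{d^2k}{\pi k^2}\big(|1+k|^{2\gamma-2}-1_{|k|<1}\big)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma), \tag{6}
$$
which is the finite part of the generalized Euler integral used in [2]. We write $\chi_0=\chi(\frac12)=4\ln2$.

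With $T^a=i\,{\rm ad}\,e_a$, the BKP operator on the complexification of $\mathcal H^{\otimes N}$ is
$$
H_N=-\sum_{i<j}T_i\cdot T_j\;h_{ij}.
$$
Call $W$ a test function if $u\in C_c^\infty(\mathbb R^2\setminus0)$. Let $\mathcal D_N$ be the space of Bose symmetric colour singlets which are finite sums of products of test functions. We define
$$
\lambda_N=\sup\{\langle\Psi,H_N\Psi\rangle:\ \Psi\in\mathcal D_N,\ \|\Psi\|=1\}.
$$
Once it is known to be finite, this is the top of the spectrum of the Friedrichs extension. The BFKL result [1] is $\lambda_2=N_c\chi_0$.

For a product $\Phi=u_1\otimes u_2$, the expression (5) converges in $L^2$ and has norm at most $C\|u_1\|_*\|u_2\|_*$, where
$$
\|u\|_*=\big\|(|p|^{-1/2}+p^2)u\big\|_{L^2}+\sup_k|k|^{-1/2}\|u(\cdot+k)-u\|_{L^2}.
$$
For $|k|<1$ this follows from $|\theta_i|\le C|k|^{1/2}|p_i|^{-1/2}$. For $|k|>1$ it follows from Young's inequality at fixed $p_1+p_2$. Limits of test functions in this norm are therefore admissible in trial states.

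### The stochastic flow

Fix $0<m<\frac14$ and $\Lambda>1$. Define $h^{m,\Lambda}$ by restricting (5) to $m<|k|<\Lambda$ and replacing $|p_i|$ by $\max(|p_i|,m)$ in the logarithm. By the estimates just given, $h^{m,\Lambda}\Phi\to h\Phi$ as $m\to0$ and $\Lambda\to\infty$.

Choose a real orthonormal basis $\xi_\beta$ of the vector fields with spectrum in $m<|k|<\Lambda$, each one either curl free or divergence free. For $\alpha=(a,\beta)$ let $Q_\alpha={\rm ad}\,e_a\otimes q_\beta$ be the operator (2) with $\xi=\xi_\beta e_a$. By (3) and Parseval's formula,
$$
h^{m,\Lambda}=\sum_\beta q_\beta\otimes q_\beta-\tfrac12\big(\ell(p_1)+\ell(p_2)\big),\qquad \ell(p)=\ln_+(p^2/m^2).
$$
On singlets $-\sum_{j\ne i}T_i\cdot T_j=N_c$. There the regularized BKP operator coincides with
$$
H^{m,\Lambda}=-\frac{N_c}2\sum_i\ell(p_i)+\sum_{i<j}\sum_\alpha Q^{(i)}_\alpha Q^{(j)}_\alpha . \tag{7}
$$
The second sum is bounded and symmetric, so (7) is self-adjoint and bounded above on all of $\mathcal H^{\otimes N}$.

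With independent Brownian motions $B_\alpha$ and a real test function $W_0$, consider the Itô equation
$$
dW=-\frac{N_c}2\,\ell\,W\,dt+\sum_\alpha Q_\alpha W\,dB_\alpha . \tag{8}
$$
For any weight $w\ge0$, equations (1) and (3) give
$$
\sum_\alpha\int w\,|Q_\alpha u|^2d^2p=N_c\int|u(p)|^2\Big(\int_{m<|k|<\Lambda}\frac{d^2k}{\pi k^2}\,w(p+k)\Big)d^2p . \tag{9}
$$
The noise coefficient is thus bounded in each of the spaces with weight $w=|p|^{-1}+(1+p^2)^j$, and the drift generates a contraction semigroup. By the standard theory of such equations [15], (8) has a unique solution in all these spaces, with finite moments of every order. Since $j$ is arbitrary it is a strong solution. Itô's formula and (7) give
$$
\mathbb E\,W_t^{\otimes N}=e^{tH^{m,\Lambda}}W_0^{\otimes N}. \tag{10}
$$

**Lemma 3.** *Suppose that for all real test functions $f$ and $W_0$,*
$$
\limsup_{m\to0}\mathbb E\,|\langle f,W_t\rangle_1|^N\le C_{f,W_0}\,e^{\lambda t},
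$$
*with a constant independent of $t$ and $\Lambda$. Then $\lambda_N\le\lambda$.*

Proof. By polarization a unit vector $\Psi\in\mathcal D_N$ is a finite combination of tensors $f^{\otimes N}$ with real $f$. Jensen's inequality and (10) give
$$
\limsup_{m\to0}e^{t\langle\Psi,H^{m,\Lambda}\Psi\rangle}\le\limsup_{m\to0}\langle\Psi,e^{tH^{m,\Lambda}}\Psi\rangle\le C_\Psi e^{\lambda t}.
$$
Let $\Lambda\to\infty$ and then $t\to\infty$. ∎

**Lemma 4.** *For $\frac12\le\gamma<1$ and real $N\ge2$ we have $\mathbb E\|W_t\|_\gamma^N\le e^{\lambda t}\|W_0\|_\gamma^N$, where*
$$
\lambda=\frac N2N_c\,\chi(\gamma)+\frac{N(N-2)}4\big(1+C(1-\gamma)^2\big).
$$
*In particular $\lambda_N\le\lambda$ for integer $N$.*

Proof. Put $\rho=\|W\|_\gamma^2$ and apply (9) with $w=|p|^{2\gamma-2}$. The drift of $\rho$ is obtained by inserting, in the integral which defines $\rho$, the factor
$$
N_c\Big(\int_{m<|k|<\Lambda}\frac{d^2k}{\pi k^2}\frac{|p+k|^{2\gamma-2}}{|p|^{2\gamma-2}}-\ell(p)\Big)\le N_c\int_{|k|>m}\frac{d^2k}{\pi k^2}\Big(\frac{|p+k|^{2\gamma-2}}{|p|^{2\gamma-2}}-1_{|k|<|p|}\Big).
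$$
The function $|p+k|^{2\gamma-2}$ is subharmonic in $|k|<|p|$, so the last integrand has a nonnegative mean on every circle. By (6) the factor is at most $N_c\chi(\gamma)$.

The quadratic variation of $\rho$ has density $4\sum_\alpha\langle W,Q_\alpha W\rangle_\gamma^2$. This sum is the squared norm of the linear functional $\xi\mapsto\langle W,Q_\xi W\rangle_\gamma$. By Lemma 2 the density is at most $(2+C(1-\gamma)^2)\rho^2$. Itô's formula for $\rho^{N/2}$ and Gronwall's inequality give the first statement. The second follows from Lemma 3, because $|\langle f,W\rangle_1|\le\|f\|_{2-\gamma}\|W\|_\gamma$. ∎

### Trial states

**Lemma 5.** *For $M,M'\ge2$ we have $\lambda_{M+M'}\ge\lambda_M+\lambda_{M'}$.*

Proof. Take unit vectors $\Psi\in\mathcal D_M$ and $\Psi'\in\mathcal D_{M'}$. Dilate the momenta in $\Psi'$ by a large factor $R$ and symmetrize the product. The result is a sum of mutually orthogonal terms, one for each choice of the gluons which carry large momenta.

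In a diagonal matrix element, a pair with one gluon in each cluster contributes nothing, since $T_i^a$ takes a singlet of its cluster to an adjoint state. The other pairs give $\langle\Psi,H_M\Psi\rangle+\langle\Psi',H_{M'}\Psi'\rangle$. In an off-diagonal element, $h_{ij}$ must exchange a bounded momentum with a large one. At fixed $p_i+p_j$ it then acts between sets of bounded area with a kernel $O(R^{-2})$. These elements vanish as $R\to\infty$. ∎

**Lemma 6.** *For even $N$ we have $\lambda_N\ge\frac14N(N-1-2N_c)$.*

Proof. Put $f=\mathbf n/\sqrt{8\pi}=3^{-1/2}\sum_{a=1}^3f_ae_a$. The scalar functions $f_a$ are orthonormal for $\|\cdot\|_1$. Let $V$ be their span. Away from $p=0$, the components of $\hat{\mathbf n}$ are $-4\pi i(p_a/|p|)K_1(|p|)$ for $a=1,2$ and $-4\pi K_0(|p|)$ for $a=3$, where $K_0,K_1$ are the modified Bessel functions. Smooth truncations of the corresponding $u$ near $0$ and $\infty$ converge in $\|\cdot\|_*$. Hence the symmetric singlets in $(\mathfrak g\otimes V)^{\otimes N}$ are admissible trial states.

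Compress $q_\beta$ to $V$ and write the compression as $c_\beta+q_\beta^0$, with $q_\beta^0$ traceless. By (4) it is symmetric when $\xi_\beta$ is curl free, and antisymmetric when $\xi_\beta$ is divergence free. The compression of $h^{m,\Lambda}$ is
$$
\sum_\beta q^0_\beta\otimes q^0_\beta+A\otimes1+1\otimes A,\qquad A=\sum_\beta c_\beta q_\beta^0+\tfrac12\sum_\beta c_\beta^2-\tfrac12\,\ell|_V .
$$
On singlets the compression of $H^{m,\Lambda}$ therefore agrees with the symmetric matrix
$$
\mathcal M=N_c\sum_iA^{(i)}+\sum_{i<j}\sum_{a,\beta}({\rm ad}\,e_a\otimes q_\beta^0)^{(i)}({\rm ad}\,e_a\otimes q_\beta^0)^{(j)},
$$
which commutes with colour rotations. Let $\mu$ be the largest eigenvalue of $\mathcal M$ on symmetric singlets.

As in (10), $e^{t\mathcal M}f^{\otimes N}=\mathbb E\,Z_t^{\otimes N}$, where $Z_t$ solves a linear Itô equation in $\mathfrak g\otimes V$ with $Z_0=f$. Since $N$ is even, $\|Z\|_1^N=\langle\Theta,Z^{\otimes N}\rangle$ for a symmetric singlet $\Theta$. Thus
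$$
e^{t\langle f^{\otimes N},\mathcal Mf^{\otimes N}\rangle}\le\mathbb E\langle f,Z_t\rangle_1^N\le\mathbb E\|Z_t\|_1^N=\langle e^{t\mathcal M}\Theta,f^{\otimes N}\rangle\le\|\Theta\|e^{t\mu}.
$$
Let $t\to\infty$. Since ${\rm ad}\,e_a$ is antisymmetric, the constants $c_\beta$ do not contribute to $\langle f,Q_\alpha f\rangle_1$, and we find
$$
\mu\ge\langle f^{\otimes N},\mathcal Mf^{\otimes N}\rangle=\binom N2\sum_\alpha\langle f,Q_\alpha f\rangle_1^2+\frac{NN_c}3\,{\rm tr}A . \tag{11}
$$
When the cutoffs are removed, the sum over $\alpha$ tends to $\frac12$, by (4) and the equality case of Lemma 1.

It remains to compute the trace. By (4), for $\xi_\beta=\nabla\eta$ the number $c_\beta$ is $2\sqrt\pi$ times the integral of $\eta$ against
$$
\tfrac13\sum_a|\nabla f_a|^2=\pi^{-1}(1+|x|^2)^{-2}.
$$
The Fourier transform of this density is $|k|K_1(|k|)$. Hence
$$
\sum_\beta c_\beta^2=2\int_m^\Lambda kK_1(k)^2dk=\ln\frac4{m^2}+2\psi(1)-1+o(1),
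$$
$$
\tfrac13{\rm tr}\,\ell|_V=\int_m^\infty p^3\big(K_0(p)^2+K_1(p)^2\big)\ln\frac{p^2}{m^2}\,dp=\ln\frac4{m^2}+2\psi(1)+o(1).
$$
Both values follow from the formula [16]
$$
\int_0^\infty t^{s-1}K_\nu(t)^2dt=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma\Big(\frac s2\Big)^2\Gamma\Big(\frac s2+\nu\Big)\Gamma\Big(\frac s2-\nu\Big),\qquad s>2\nu\ge 0,
$$
expanded at $s=2$ and at $s=4$. So $\frac13{\rm tr}A\to-\frac12$, and the right side of (11) tends to $\frac14N(N-1)-\frac12NN_c$. The trial space has finite dimension, so $\mu$ converges to a number not exceeding $\lambda_N$. ∎

We can now collect these estimates.

**Theorem 1.** *There is an absolute constant $C$ such that for all $N\ge2$ and $N_c\ge2$,*
$$
\frac{N^2}4-CN_cN\le\lambda_N\le\frac{N^2}4+C\big(N_c^{2/3}N^{4/3}+N_cN\big).
$$
*For even $N$ we have $\lambda_N\ge\frac N2\lambda_2$, and the inequality is strict if $N>(2+8\ln2)N_c+1$. For $N_c=3$ it is thus strict for all even $N\ge24$.*

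Proof. In Lemma 4 take $1-\gamma=\min\{\frac12,(N_c/N)^{1/3}\}$ and use $\chi(\gamma)\le C/(1-\gamma)$. This gives the upper bound.

For even $N$ the remaining statements follow from Lemmas 5 and 6. For $N=3$ take the product of the structure constants $f_{abc}$ with a fixed antisymmetric function of the momenta. On this state $-T_i\cdot T_j=N_c/2$, so $\lambda_3\ge-CN_c$. For odd $N\ge5$ use $\lambda_N\ge\lambda_{N-3}+\lambda_3$. ∎

## 4 Dipole integrals and independent Pomerons

At $\gamma=\frac12$, Lemma 4 gives $\lambda_N\le\frac N2\lambda_2+CN(N-2)$. To remove the second term we must use the fact that two Pomerons diffuse away from each other. This is most easily seen in coordinate space.

For a dipole $(x,y)$ write $r=|x-y|$, and put
$$
LF(x,y)=\frac1{2\pi}\int_{\Sigma}\frac{r^2\,d^2w}{|x-w|^2|y-w|^2}\big[F(x,w)+F(w,y)-F(x,y)\big]. \tag{12}
$$
Here $\Sigma$ is the set of $w$ for which the shortest side of the triangle $xyw$ is at least $m$ times the longest.

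The operator $L$ is a positive integral operator minus a constant, so $e^{sL}$ is given by positive measures. It commutes with translations, rotations and dilations. It satisfies $Lr=\chi_mr$, where by the triangle inequality
$$
\chi_m<\frac1{2\pi}\int\frac{|t|+|1-t|-1}{|t|^2|1-t|^2}\,d^2t=\chi_0 .
$$
Define
$$
g(x,y)=\frac{r^{3/2}\min(|x|,|y|)^{1/2}}{|x|\,|y|}.
$$

**Lemma 7.** *There is an absolute constant $C_0$ such that for $m<\frac14$,*
$$
\int_0^\infty ds\;e^{-2\chi_0s}\int d^2z\,\big((e^{sL}g)(x-z,y-z)\big)^2\le C_0\,r^2 .
$$

Proof. Identify the plane with $\mathbb C$. The functions $e^{sL}g$ are invariant under $(x,y)\to(\zeta x,\zeta y)$ for $\zeta\ne0$. They depend only on $a=(x-y)/x$, or equivalently on $b=(y-x)/y$, where $1/a+1/b=1$. The integral over $z$ is $r^2$ times the squared norm for the measure $d^2a/|a|^4=d^2b/|b|^4$. We denote the corresponding scalar product by $(\cdot,\cdot)$.

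Write $L=\frac12(L'+L'')$, where $L'$ is obtained from (12) by replacing the bracket by $2F(x,w)-F(x,y)$, and $L''$ by replacing it by $2F(w,y)-F(x,y)$. Put $F=|a|v(a)$, so that $v\in L^2(\mathbb C^*,d^2a/|a|^2)$. With $t=(x-w)/(x-y)$, the operator $L'$ acts on $v$ by
$$
v\mapsto\chi_mv+\int\big(v(at)-v(a)\big)\,\sigma(dt),\qquad \sigma(dt)=\frac{1_\Sigma\,d^2t}{\pi|t||1-t|^2}.
$$
The measure $\sigma$ is invariant under $t\to1/t$. Hence $L'$ is self-adjoint, and it is diagonal on the characters $|a|^{i\nu}(a/|a|)^n$. As $\Sigma$ contains an open set of values of $t$ independent of $m$, the symbol of $\chi_0-L'$ is at least
$$
\int\big(1-\cos(\nu\ln|t|+n\arg t)\big)\sigma(dt)\ge C^{-1}\min(1,n^2+\nu^2).
$$
The same holds for $L''$ in the variable $b$.

Now $g=\min(|a|,|b|)\max(|a|,|b|)^{1/2}$. It behaves like $|a|^{3/2}$ at $0$, like $|1-a|^{-1/2}$ at $1$, and like $|a|^{1/2}$ at infinity. So on $\mathbb C^*$ the function $g/|a|$ is square integrable, and it is integrable against $1+|\ln|a||$. By symmetry the same is true of $g/|b|$ in the variable $b$.

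The functions $|a|$ and $|b|$ are linearly independent. We can therefore fix $\phi\in C_c^\infty(\mathbb C\setminus\{0,1\})$ such that $g'=\frac12g+\phi$ and $g''=\frac12g-\phi$ satisfy
$$
(g',|a|)=(g'',|b|)=0 .
$$
The Mellin transform of $g'/|a|$ is then square integrable, and it is $O(|\nu|)$ at $n=0$. By the Cauchy–Schwarz inequality, $|(g',F)|^2\le C(F,(\chi_0-L')F)$, and similarly for $g''$ and $L''$. Adding the two gives
$$
|(g,F)|^2\le C(F,(\chi_0-L)F),
$$
that is, $(g,(\chi_0-L)^{-1}g)\le C$. By the spectral theorem, the integral in the lemma equals $\frac12r^2(g,(\chi_0-L)^{-1}g)$. ∎

We follow the flow (8) through the nonnegative quantities
$$
n_t(x,y)=|W_t(x)-W_t(y)|^2 .
$$
Put $\mathcal N=\int(1+|p|)|\hat W|\,d^2p$, so that $|W|\le C\mathcal N$ and $n\le Cr\mathcal N^2$. For a point $z$ write $X=W(x)-W(z)$ and $Y=W(y)-W(z)$.

**Lemma 8.** *We have*
$$
dn=N_c(Ln+\mathcal R)\,dt+\sum_\alpha\Big(\int\langle\xi_\alpha(z),G(x,y;z)\rangle\,d^2z\Big)dB_\alpha,
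$$
*where $\xi_\alpha=\xi_\beta e_a$ and*
$$
G=-\frac2{\sqrt\pi}\,(E_x-E_y)\,[X,Y],\qquad \mathcal R\le Cm^{1/4}r\mathcal N^2,\qquad|\mathcal R|\le C_m\,r\mathcal N^2 .
$$
*Moreover, for fixed $\Lambda$, $T$, $N_c$ and $W_0$, every moment of $\mathcal N(W_t)$ is bounded uniformly in $m$ and in $t\le T$.*

This is the dipole form [11] of the BFKL equation with control of the cutoffs. The proof is given in Appendix A. We come to the second main result.

**Theorem 2.** *There is an absolute constant $\epsilon_0>0$ such that $\lambda_N\le\frac N2\lambda_2$ whenever $2\le N\le\epsilon_0N_c$. For even $N$ in this range,*
$$
\lambda_N=\frac N2\lambda_2=2NN_c\ln2 .
$$

Proof. Put $q=\max(2,N/2)$, and let $\|\cdot\|_{(q)}$ be the $L^q$ norm of a random variable. Fix $\Lambda$, $T$ and $W_0$, and set
$$
\kappa=\sup_{t\le T}\ \sup_{x\ne y}\ e^{-\lambda_2t}\,\|n_t(x,y)\|_{(q)}/r .
$$
This is finite by Lemma 8. Put $P_t=e^{tN_cL}$, so that $P_tr\le e^{\lambda_2t}r$. Since $L$ is bounded on functions which are $O(r)$, Duhamel's formula applies. It gives
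$$
n_t=P_tn_0+N_c\int_0^tP_{t-s}\mathcal R_s\,ds+I_t, \tag{13}
$$
where $I_t$ is the stochastic integral with $G_s$ replaced by $P_{t-s}G_s$.

The first term is at most $\kappa_0e^{\lambda_2t}r$, where $\kappa_0=\sup n_0/r$. By Lemma 8 and the positivity of $P_t$, the positive part of the second term has norm at most $\delta_me^{\lambda_2t}r$, where $\delta_m\to0$ as $m\to0$.

To estimate $I_t$, observe that $[X,Y]=[X-Y,X]=[X-Y,Y]$ and that $|E_x-E_y|=r/(|x-z||y-z|)$. By (1) and Hölder's inequality,
$$
\|G_s(x,y;z)\|_{(q)}\le\frac2{\sqrt\pi}\,\kappa\,e^{\lambda_2s}\,g(x-z,y-z).
$$
A continuous martingale $M$ starting from zero satisfies $\|M\|_{(q)}^2\le4q\|\langle M\rangle\|_{(q/2)}$ for $q\ge2$ [17]. We apply this, then Bessel's inequality for the sum over $\alpha$, and then Minkowski's inequality. With Lemma 7 we obtain
$$
\|I_t\|_{(q)}^2\le\frac{16q}\pi\,\kappa^2\int_0^tds\;e^{2\lambda_2s}\int d^2z\,\big((P_{t-s}g)(x-z,y-z)\big)^2\le\frac{16qC_0}{\pi N_c}\,\kappa^2e^{2\lambda_2t}r^2 .
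$$
Take $\epsilon_0=\pi/(64C_0)$. Since $q\le N\le\epsilon_0N_c$, the coefficient $16qC_0/(\pi N_c)$ is at most $\frac14$. As $n_t\ge0$, equation (13) yields $\kappa\le\kappa_0+\delta_m+\frac12\kappa$. Thus
$$
\limsup_{m\to0}\kappa\le2\kappa_0,
$$
whatever $T$ and $\Lambda$ may be.

Let $f$ be a real test function. Then $\Delta f$ is a Schwartz function of integral zero, so
$$
|\langle f,W_t\rangle_1|\le\int|\Delta f(x)|\,n_t(x,0)^{1/2}d^2x .
$$
For $t\le T$ the $L^{2q}$ norm of the right side is at most $C_f\,\kappa^{1/2}e^{\lambda_2t/2}$. Since $N\le2q$ and $T$ is arbitrary, Lemma 3 applies with $\lambda=\frac N2\lambda_2$. For even $N$ the reverse inequality is contained in Theorem 1. ∎

We close with three remarks. First, for every $N_c$ there are infinitely many $N$ such that $\lambda_N>\lambda_M+\lambda_{N-M}$ for all $2\le M\le N-2$. Otherwise Lemma 5 and induction would give $\lambda_N=O(N)$. At finite $N_c$ there are thus arbitrarily large systems of gluons whose intercept cannot be reached by splitting them into two singlets.

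Second, the norm of the $N$-gluon evolution over a rapidity interval $Y>0$ is $\exp(\alpha_s\lambda_NY/\pi)$. It grows faster than any power of $N!$, and the limits $N\to\infty$ and $N_c\to\infty$ do not commute. Our results concern the BKP operator itself and do not include the vertices which change $N$.

Third, the colour algebra entered only through (1) and the $su(2)$ subalgebra on which (1) is an equality. Both theorems therefore hold for any compact simple group, with the long roots normalized to length one and with $N_c$ replaced by the dual Coxeter number.

## Appendix A

Here we prove Lemma 8. Write $\delta W=W(x)-W(y)$, $\delta E=E_x-E_y$ and $Z=E_xX-E_yY$. Then
$$
\delta(Q_\alpha W)=\pi^{-1/2}\int[\xi_\alpha,Z]\,d^2z,\qquad [Z,\delta W]=[Z,X-Y]=-\delta E\,[X,Y].
$$
This gives the stochastic term.

Let $\Pi$ and $\Pi'$ be the Fourier projections in $z$ on $|k|>m$ and on $|k|\le m$. By Itô's formula and (1), the drift of $n$ divided by $N_c$ is
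$$
-\langle\delta W,\delta(\ell W)\rangle+\frac1\pi\|Z\|^2_{m<|k|<\Lambda}\le-\langle\delta W,\delta(\ell W)\rangle+\frac1\pi\|\Pi Z\|_{L^2}^2, \tag{14}
$$
where the first norm is the $L^2$ norm of the part of $Z$ with spectrum in the annulus.

We shall use
$$
\|\delta E\|_{L^{4/3}}=Cr^{1/2},\qquad \int|\delta E|^2|X||Y|\,d^2z\le Cr\mathcal N^2 . \tag{15}
$$
The second bound comes from $|X|\le C\mathcal N|x-z|^{1/2}$ and $|Y|\le C\mathcal N|y-z|^{1/2}$. The same inequalities show that the part of this integral outside $\Sigma$ is at most $Cm^{1/2}r\mathcal N^2$. The Hausdorff–Young inequality gives $\|\Pi'F\|_{L^2}\le Cm^{1/2}\|F\|_{L^{4/3}}$.

Put $E_x^m=\Pi E_x$, which equals $J_0(m|x-z|)E_x(z)$, and put $Z^m=E^m_xX-E^m_yY$. Then
$$
\Pi Z-Z^m=\Pi'(\delta E\,W)-(\Pi'\delta E)W,
$$
and therefore
$$
\|\Pi Z-Z^m\|_{L^2}\le C(mr)^{1/2}\mathcal N . \tag{16}
$$
Expanding the square, we find
$$
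\frac1\pi\|Z^m\|_{L^2}^2=\frac1\pi\int|\delta E-\Pi'\delta E|^2\langle X,Y\rangle\,d^2z+\langle\delta W,\delta(\tilde\ell W)\rangle, \tag{17}
$$
where $\tilde\ell W(x)=\pi^{-1}\int|E^m_x|^2X\,d^2z$. The addition theorem for $J_0$ and Frullani's integral show that $\tilde\ell$ is the multiplier
$$
\tilde\ell(p)=2\int_0^\infty J_0(mt)^2\big(1-J_0(|p|t)\big)\frac{dt}t=\frac1\pi\int_0^\pi\ln_+\frac{p^2}{4m^2\sin^2(\vartheta/2)}\,d\vartheta .
$$
It equals $\ell(p)$ for $|p|\ge2m$ and is bounded for $|p|\le2m$. It follows that
$$
|\langle\delta W,\delta((\tilde\ell-\ell)W)\rangle|\le Cmr\mathcal N^2,\qquad|\langle\delta W,\delta(\ell W)\rangle|\le Cr\mathcal N^2\ln(1/m).
$$

By (15) and the bound $\|\Pi'\delta E\|_{L^2}\le C(mr)^{1/2}$, omitting $\Pi'\delta E$ in (17) changes the integral by at most $Cm^{1/2}r\mathcal N^2$. Restricting it to $\Sigma$ costs the same amount. What remains is $Ln$, because
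$$
2\langle X,Y\rangle=n(x,z)+n(z,y)-n(x,y).
$$
These bounds also give $\|Z^m\|_{L^2}^2\le Cr\mathcal N^2\ln(1/m)$. By (16), replacing $\Pi Z$ by $Z^m$ in (14) therefore costs at most $C(m\ln(1/m))^{1/2}r\mathcal N^2$. This proves both estimates on $\mathcal R$.

For the last statement take $w=(1+p^2)^j$. For $|k|<\Lambda$ we have $|w(p+k)-w(p)|\le C_{\Lambda,j}|k|\,w(p)$. Hence, uniformly in $m$,
$$
\int_{m<|k|<\Lambda}\frac{d^2k}{\pi k^2}\,w(p+k)-\ell(p)w(p)\le C_{\Lambda,j}\big(w(p)+|p|^{-1}\big).
$$
By Lemma 4, all moments of $\|W_t\|_{1/2}$ are bounded uniformly in $m$ for $t\le T$. By (9) and Gronwall's inequality, the same is then true of $\mathbb E\|W_t\|_{j+1}^2$ for every $j$. Finally, for $j\ge2$,
$$
\mathcal N\le C\big(\|W\|_{1/2}+\|W\|_3\big),\qquad \|W\|_3\le\|W\|_{1/2}^{1-\vartheta}\|W\|_{j+1}^{\vartheta},\qquad\vartheta=\frac5{2j+1}.
$$
For a given moment of $\mathcal N$, choose $j$ large and apply the Cauchy–Schwarz inequality. ∎
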